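\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform Asymptotics of the Generalized Chv\'atal--Sankoff Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_{k,d}$ be the limiting normalized length of a longest common subsequence of $d$ uniformly random strings over $k$ letters. We prove that the first-moment upper bound for $\gamma_{k,d}-1/k$ is sharp up to a factor $1-O(\min(d,\log k)^{-2})$, uniformly in $k$ and $d$. This determines the asymptotics of $\gamma_{k,d}-1/k$ whenever both parameters tend to infinity, and it closes the gap of order $\sqrt{\log k}$ between the bounds of Li, Ren, and Wen. Our lower bound holds for every distribution on $k$ letters, so the uniform distribution is asymptotically a minimizer.
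\end{abstract}

\maketitle

\section{Introduction}
Chv\'atal and Sankoff \cite{CS} began the study of common subsequences of random strings in 1975. A \emph{common subsequence} of several strings is a word that can be obtained from each of them by deleting letters. For instance, $133$ is a longest common subsequence of $12313$, $21323$, and $13213$.

Fix $k,d\ge2$ and a probability distribution $p$ on $[k]$. Let $L_n$ be the length of a longest common subsequence of $d$ strings of length $n$, all of whose letters are independent with distribution $p$. By superadditivity, the limit
\[\gamma_d(p):=\lim_{n\to\infty}\frac{\E L_n}{n}\]
exists. For uniform $p$, it is the \emph{generalized Chv\'atal--Sankoff constant} $\gamma_{k,d}$. Repeating one letter gives $\gamma_d(p)\ge\max_c p_c\ge1/k$, and the problem is to find how far this trivial bound can be exceeded. The same constants give the fraction of deletions from which random codes can be list decoded \cite{LRW}.

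For fixed $d$, Dan\v c\'ik \cite{Dancik} showed that $\gamma_{k,d}$ has order $k^{-1+1/d}$. The leading coefficient was identified by Kiwi, Loebl, and Matou\v sek \cite{KLM} for $d=2$ and by Kiwi and Soto \cite{KS} in general.
\begin{theorem}[Kiwi--Loebl--Matou\v sek, Kiwi--Soto]\label{thm:KS}
For each fixed $d\ge2$,
\[\lim_{k\to\infty}k^{1-1/d}\gamma_{k,d}=c_d,\]
where $c_d$ is the constant for the longest chain among random points in $[0,1]^d$.
\end{theorem}
Bollob\'as and Winkler \cite{BW} proved that $c_d<e$ and $c_d\to e$. In 2025, Li, Ren, and Wen \cite{LRW} considered the opposite regime, in which the strings are numerous.
\begin{theorem}[Li--Ren--Wen]\label{thm:LRW}
There are absolute constants $b_0,b_1,b_2>0$ such that
\[\frac{b_1}{\sqrt d}\le k\gamma_{k,d}-1\le b_2\sqrt{\frac{\log k}{d}},\]
where the lower bound holds for all $k,d\ge2$ and the upper bound holds for $d\ge b_0\log k$.
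\end{theorem}
These bounds have the same order for a fixed alphabet, but they leave the order of $k\gamma_{k,d}-1$ open when $k$ grows. We determine this order, together with the leading coefficient, for all relative rates of growth of $k$ and $d$. All logarithms are natural. The function
\[\varphi(z):=\log z-1+\frac1z\]
increases from $0$ to $\infty$ on $[1,\infty)$, so there is a unique $\lambda_{k,d}>1$ with $d\,\varphi(\lambda_{k,d})=\log k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k,d\ge2$ and every distribution $p$ on $[k]$,
\[k\gamma_{k,d}\le\lambda_{k,d}\qquad\text{and}\qquad k\gamma_d(p)-1\ge\left(1-\frac{C}{\min(d,\log k)^2}\right)(\lambda_{k,d}-1).\]
\end{theorem}

In particular, it is the upper bound in Theorem \ref{thm:LRW} that has the correct order.

\begin{corollary}\label{cor:regimes}
We have $k\gamma_{k,d}-1=\Theta\bigl(\sqrt{(\log k)/d}\bigr)$ uniformly over all $k,d\ge2$ with $d\ge\log k$. Moreover, if $k\to\infty$ and $d\to\infty$, then
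\[k\gamma_{k,d}-1\sim\begin{cases}\sqrt{2(\log k)/d}&\text{if }(\log k)/d\to0,\\ \varphi^{-1}(\tau)-1&\text{if }(\log k)/d\to\tau\in(0,\infty),\\ e\,k^{1/d}&\text{if }(\log k)/d\to\infty.\end{cases}\]
\end{corollary}

Theorem \ref{thm:main} also shows that biasing the letters cannot appreciably reduce the excess over $1/k$.

\begin{corollary}\label{cor:uniform}
If $k\to\infty$ and $d\to\infty$, then $\inf_p\gamma_d(p)-1/k\sim\gamma_{k,d}-1/k$, where $p$ ranges over all distributions on $[k]$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic notation}

Write $\lambda:=\lambda_{k,d}$, and set
\[\theta:=\lambda-1,\qquad a:=\frac{\theta}{\lambda}=1-\frac1\lambda,\qquad V:=a^2d,\qquad\eps:=10^{-6},\qquad A:=\eps V.\]
The equation defining $\lambda$ becomes
\begin{equation}\label{eq:k}
k=\lambda^de^{-ad}.
\end{equation}
If $a\le1/2$, then $\varphi(\lambda)=\sum_{j\ge2}a^j/j\le a^2$, so $\log k\le V$. Otherwise $V\ge d/4$. Hence
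\begin{equation}\label{eq:V}
\tfrac14\min(d,\log k)\le V\le ad\le d.
\end{equation}
The number $V$ is the only parameter that we will assume to be large. The symbol $C$ denotes a positive absolute constant that may change between occurrences.

Let $g_\mu(s):=\mu^ds^{d-1}e^{-\mu s}/(d-1)!$ be the density of a sum of $d$ independent exponential variables of rate $\mu$. Let $\Gamma_j$ denote a sum of $j$ independent exponential variables of rate $1$. We define
\[\xi(s):=\theta\Bigl(s-\frac d\lambda\Bigr),\qquad J:=\{s:|\xi(s)|\le A\}=\Bigl[\frac d\lambda(1-\eps a),\ \frac d\lambda(1+\eps a)\Bigr].\]
By \eqref{eq:k},
\begin{equation}\label{eq:tilt}
k\,g_1(s)=e^{\xi(s)}g_\lambda(s).
\end{equation}
If $s$ has density $g_\lambda$, then $\xi(s)$ has the distribution of $\zeta:=a(\Gamma_d-d)$, which has mean $0$ and variance $V$.

\subsection*{Poisson strings}

A \emph{Poisson string} with rates $(\mu_c)$ consists of independent Poisson processes on $(0,\infty)$, one of rate $\mu_c$ for each letter $c$. Its letters are read in order of arrival. Take $d$ independent Poisson strings with $\mu_c=kp_c$, and let $L(t)$ be the length of a longest common subsequence of their restrictions to $(0,t]$. Each restriction has a Poisson number of letters with mean $kt$, and deleting a letter changes the length of a longest common subsequence by at most $1$. Therefore
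\begin{equation}\label{eq:poisson}
\lim_{t\to\infty}\frac{\E L(t)}{t}=k\gamma_d(p).
\end{equation}
Lowering the rates amounts to deleting letters, so we may do this when proving lower bounds.

\subsection*{Positions}

For $y\in[0,\infty)^d$ and a letter $c$, the \emph{waiting vector} $\omega_c(y)$ has as its $i$th coordinate the distance from $y_i$ to the first $c$ strictly after $y_i$ in string $i$. Let $G_c(y)$ be the sum of its coordinates. For fixed $y$, the variable $G_c(y)$ has density $g_{\mu_c}$, and $\omega_c(y)/G_c(y)$ is uniform on the standard simplex and independent of $G_c(y)$. The \emph{position} of a word is defined recursively by
\[y(\varnothing):=0,\qquad y(wc):=y(w)+\omega_c(y(w)).\]
Thus $w$ is a common subsequence of the restrictions to $(0,t]$ exactly when $y_i(w)\le t$ for all $i$.

\begin{remark}
If every word $w$ had its own copy of the strings, then $\sum_iy_i(w)$ would be a branching random walk. Nearly optimal paths in such a walk can be found by exploring only a narrow strip. This idea and the moment calculations behind it are well known; see Pemantle \cite{Pemantle}, Gantert, Hu, and Shi \cite{GHS}, and Shi \cite{Shi}. The inverse-square loss in Theorem \ref{thm:main} is of the type predicted by Brunet and Derrida \cite{BD}. Our task is to show that a small exploration does not notice that the strings are shared, and then to repeat it without wasting its gain. Constructions that choose one step at a time appear in \cite{BW} and \cite{LRW}.
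\end{remark}

\section{Proof of the Main Result}\label{sec:main}

We first dispose of the upper bound, which is the usual first-moment argument \cite{CS,Dancik,LRW}.

\begin{lemma}\label{lem:upper}
For all $k,d\ge2$, we have $k\gamma_{k,d}\le\lambda$.
\end{lemma}
\begin{proof}
Here all rates equal $1$. For a fixed word $w$ of length $m$, the sum $\sum_iy_i(w)$ is distributed as $\Gamma_{md}$, and $\E e^{-\theta\Gamma_{md}}=\lambda^{-md}$. By Markov's inequality and \eqref{eq:k},
\[\P(L(t)\ge m)\le k^me^{\theta dt}\lambda^{-md}=e^{-ad(m-\lambda t)}.\]
Hence $\E L(t)-\lambda t$ is bounded above as $t\to\infty$, and \eqref{eq:poisson} applies.
\end{proof}

From here through Lemma \ref{lem:small}, we assume that $V$ exceeds a sufficiently large absolute constant and that $\mu_c=kp_c\le\lambda$ for every $c$. The next lemma removes the dependence on $p$. For uniform $p$, it leaves the rates unchanged.

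\begin{lemma}\label{lem:rates}
We can discard some letters and lower the remaining rates $\mu_c$ to rates $\nu_c$ satisfying
\begin{enumerate}
\item[(i)] $1-a/2\le\nu_c\le1+\eps\theta$ for all $c$, and $\max_c\nu_c\ge1$;
\item[(ii)] $\sum_cg_{\nu_c}(s)\ge k\,g_1(s)$ for all $s\in J$;
\item[(iii)] $e^{ad}\sum_c\bigl(\nu_c/(\nu_c+\theta)\bigr)^d\le e^A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu^*:=1+\eps\theta$ and $h_s(\mu):=g_\mu(s)/g_1(s)=\mu^de^{-(\mu-1)s}$. For $s\in J$ and $0<\mu\le\mu^*$,
\begin{equation}\label{eq:gap}
s\mu\le d(1+\eps a)(1-a+\eps a)\le d(1-a/2).
\end{equation}
We have $h_s'/h_s=(d-s\mu)/\mu$ and $h_s''/h_s=((d-s\mu)^2-d)/\mu^2$. Since $(ad/2)^2=Vd/4\ge d$, the function $h_s$ is increasing and convex on $(0,\mu^*]$. We claim that, for $s\in J$ and $0\le\mu\le\lambda$,
\begin{equation}\label{eq:tangent}
\mathbf 1_{\{\mu\ge1-a/2\}}\,h_s(\min(\mu,\mu^*))\ge1+(d-s)(\mu-1).
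\end{equation}
For $\mu<1-a/2$, the right side is at most $1-V/4\le0$. For $1-a/2\le\mu\le\mu^*$, it is the tangent line to $h_s$ at $1$. For $\mu^*<\mu\le\lambda$, it is at most $1+2ad\theta\le3V\lambda$, whereas
\[\log h_s(\mu^*)\ge\frac{ad}2\log(1+\eps\theta)\ge\frac{\eps ad}{2}\log\lambda\ge\frac{\eps V}{4}(1+\log\lambda)\ge\log(3V\lambda).\]
Here we used \eqref{eq:gap}, concavity of the logarithm, and the bounds $\log\lambda\ge a$ and $ad\ge V$. This proves \eqref{eq:tangent}.

Discard the letters with $\mu_c<1-a/2$, and let $F(u):=\min_{s\in J}\sum_ch_s(\min(\mu_c,u))$, with the sum over the remaining letters. The original rates have sum $k$, so \eqref{eq:tangent} gives $F(\mu^*)\ge k$. Also $F(1)\le k$. Choose $u\in[1,\mu^*]$ with $F(u)=k$, and set $\nu_c:=\min(\mu_c,u)$. Then (i) and (ii) hold, and $\sum_ch_{s_0}(\nu_c)=k$ for some $s_0\in J$.

By \eqref{eq:k}, the left side of (iii) equals $k^{-1}\sum_c(\nu_c\lambda/(\nu_c+\theta))^d$. A summand with $\nu_c\le1$ is at most $1$. If $\nu_c>1$, put $z:=(\nu_c-1)/\lambda\le\eps a$. Since $(\nu_c-1)s_0\le dz+\eps A$, the logarithm of the summand is
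\[d\log\nu_c-d\log(1+z)\le d\log\nu_c-dz+\frac{dz^2}2\le\log h_{s_0}(\nu_c)+2\eps A.\]
The left side of (iii) is therefore at most $1+e^{2\eps A}\le e^A$.
\end{proof}

From now on, all Poisson strings have the rates $\nu_c$.

\begin{definition}
Let $\alpha(s):=k\,g_1(s)/\sum_cg_{\nu_c}(s)$ for $s\in J$, and let $\alpha(s):=0$ otherwise. A letter $c$ is \emph{accepted} at $y$ if $U<\alpha(G_c(y))$, where $U$ is uniform on $[0,1]$ and is drawn afresh for each such decision. Two positions $y,y'$ are \emph{separated} if $|y_i-y_i'|>1/(200\lambda)$ for at least $d/2$ indices $i$.
\end{definition}

By Lemma \ref{lem:rates}(ii) and \eqref{eq:tilt}, every fixed $y$ satisfies
\begin{equation}\label{eq:intensity}
\sum_c\P\bigl(c\text{ is accepted at }y,\ G_c(y)\in ds\bigr)=\mathbf 1_J(s)\,e^{\xi(s)}g_\lambda(s)\,ds.
\end{equation}
In particular, the expected number of accepted letters is at most $e^A$.

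\begin{lemma}\label{lem:overlap}
Each letter is accepted at a fixed position with probability at most $e^{-V/8}$. If $y,y'$ are fixed separated positions, then
\[\sum_c\P(c\text{ is accepted at both }y\text{ and }y')\le e^{2A-V/9000}.\]
\end{lemma}
\begin{proof}
By \eqref{eq:gap}, acceptance requires $\nu_cG_c(y)\le d(1-a/2)$. The first claim follows from the Chernoff bound $\P(\Gamma_d\le d(1-z))\le e^{-dz^2/2}$.

Now consider one Poisson process of rate $\nu=\nu_c$, and let $X,X'$ be the waiting times from two points at distance $\delta$. Put $\rho:=e^{-(\nu+\theta/2)\delta}$. Splitting according to whether there is an arrival between the two points gives
\[\E e^{-\theta(X+X')/2}=(1-\rho)\Bigl(\frac{\nu}{\nu+\theta/2}\Bigr)^2+\rho\,\frac{\nu}{\nu+\theta}=\frac{\nu}{\nu+\theta}\left(1-(1-\rho)\Bigl(\frac{\theta}{2\nu+\theta}\Bigr)^2\right).\]
By Lemma \ref{lem:rates}(i), we have $\lambda\le2\nu+\theta\le3\lambda$. So if $\delta>1/(200\lambda)$, then $1-\rho\ge1/500$, and the last factor is at most $e^{-a^2/4500}$. Multiplying over the $d$ strings, we obtain
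\[\E e^{-(\xi(G_c(y))+\xi(G_c(y')))/2}\le e^{ad}\Bigl(\frac{\nu_c}{\nu_c+\theta}\Bigr)^de^{-V/9000}.\]
When $c$ is accepted at both positions, the variable on the left is at least $e^{-A}$. Markov's inequality and Lemma \ref{lem:rates}(iii) finish the proof.
\end{proof}

We now describe the exploration. Set
\[W:=\frac A{24},\qquad q:=\Bigl\lfloor\frac{W^2}{100V}\Bigr\rfloor,\qquad\ell:=q\Bigl\lfloor\frac W2\Bigr\rfloor,\qquad M:=\lceil e^{4A}\rceil,\]
and note that $V^2/C\le\ell+1\le V^2$.

\begin{definition}\label{def:search}
To \emph{test} a word $v$ is to record the letters accepted at $y(v)$ and their waiting vectors. For each accepted $c$, the word $vc$ is a \emph{child} of $v$, reached at \emph{cost} $\xi(G_c(y(v)))$.

A descendant of $u$ is \emph{confined} if every partial sum of the costs along its path from $u$ lies in $[-W,W]$. A \emph{trial} from $u$ tests $u$ and its confined descendants of depth less than $\ell$. It succeeds if $u$ has a confined descendant of depth $\ell$. A \emph{stage} from $v$ tests $v$ and runs a trial from each child. If some trial succeeds, the stage returns the lexicographically first of the confined descendants of depth $\ell$ so obtained.

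An \emph{$N$-stage search} starts from the empty word and runs $N$ stages, each from the word returned by the preceding one, making its tests in a fixed order. It fails if a stage returns nothing, and it stops and fails if it would need more than $M$ tests.

We run the search in two models. In the \emph{independent model}, each test uses a new independent copy of the strings, and positions are obtained by adding the recorded waiting vectors. In the \emph{shared model}, all tests use the same strings, and a letter that has been accepted once is automatically rejected in all later tests.
\end{definition}

A successful stage adds $\ell+1$ letters at total cost at most $A+W\le2A$. Hence, in either model, a successful search returns a word $w$ of length $m:=N(\ell+1)$ with
\begin{equation}\label{eq:total}
\frac1d\sum_{i=1}^dy_i(w)\le\frac m\lambda+\frac{2AN}{\theta d}=\frac m\lambda\Bigl(1+\frac{2\eps a}{\ell+1}\Bigr)\le\frac m\lambda\Bigl(1+\frac{C_0a}{V^2}\Bigr),
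\end{equation}
where $C_0$ is an absolute constant.

\begin{lemma}\label{lem:stage}
In the independent model, with no limit on the number of tests, a stage fails with probability at most $\exp(-e^{A/6})$ and makes at most $e^{2A}$ tests in expectation.
\end{lemma}
\begin{proof}
Let $(S_t)$ be a random walk from $0$ with steps distributed as $\zeta$. Kolmogorov's inequality gives $\P(\max_{t\le q}|S_t|>W/2)\le1/25$. Since $S_q$ is distributed as $a(\Gamma_{qd}-qd)$ and $qd\ge V$, the central limit theorem shows that $S_q$ has either prescribed sign with probability at least $2/5$. Consequently, from any point of $[-W/2,W/2]$, the walk has probability at least $1/3$ of staying in $[-W,W]$ for $q$ steps and ending in $[-W/2,W/2]$. Iterating gives
\[\P\Bigl(\max_{t\le\ell}|S_t|\le W\Bigr)\ge3^{-W/2}\ge e^{-W}.\]

Consider one trial. Let $\mathcal C_t$ be its set of confined descendants of depth $t$, and let $S(v)$ be the total cost of reaching $v\in\mathcal C_t$. The steps of a confined path have absolute value at most $2W\le A$. Thus, applying \eqref{eq:intensity} at each step, we get for every $f\ge0$
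\begin{equation}\label{eq:many}
\E\sum_{v\in\mathcal C_t}f(S(v))=\E\Bigl[e^{S_t}f(S_t);\ \max_{j\le t}|S_j|\le W\Bigr].
\end{equation}
The variable $Z:=\sum_{v\in\mathcal C_\ell}e^{-S(v)}$ therefore satisfies $\E Z\ge e^{-W}$. Given the path to $v\in\mathcal C_t$, the descendants of $v$ contribute at most $e^{-S(v)}$ to $Z$ in expectation, and the contributions through different next letters are independent. Grouping pairs by their last common ancestor and using \eqref{eq:many}, we find
\[\E Z^2\le\sum_{t=0}^\ell\E\sum_{v\in\mathcal C_t}e^{-2S(v)}\le(\ell+1)e^W.\]
So the trial succeeds with probability at least $(\E Z)^2/\E Z^2\ge e^{-4W}$. By \eqref{eq:many} with $f=1$, it makes at most $\ell e^W$ tests in expectation. A stage then makes at most $1+\ell e^{A+W}\le e^{2A}$ tests in expectation.

It remains to count the trials in a stage. For $0\le z\le d$, the bound $d!\le e\sqrt d\,(d/e)^d$ gives
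\[g_1(d+z)=\frac{(d/e)^d}{d!}\Bigl(1+\frac zd\Bigr)^{d-1}e^{-z}\ge\frac{e^{-z^2/(2d)}}{2e\sqrt d}.\]
Integrating over $\eps ad/2\le z\le\eps ad$ and using \eqref{eq:intensity}, we see that the expected number of children of a word is at least
\[e^{A/2}\,\P(A/2\le\zeta\le A)\ge\frac{\eps\sqrt V}{4e}\,e^{(1-\eps)A/2}\ge e^{A/3}.\]
The events that a letter is accepted and leads to a successful trial are independent for different letters. Their probabilities have sum at least $e^{A/3-4W}=e^{A/6}$, which proves the bound on failure.
\end{proof}

\begin{lemma}\label{lem:separated}
In the independent model, the words tested by a search have pairwise separated positions with probability at least $1-M^2e^{-V}$.
\end{lemma}
\begin{proof}
Condition on all the sums $G_c$ and all the acceptance decisions. This determines the tested words. Each recorded waiting vector has the form $GD$, where $G\in J$ is now fixed and the vectors $D$ are independent and uniform on the simplex.

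Let $v,v'$ be distinct tested words, named so that $v$ is not a prefix of $v'$. Condition further on all the vectors $D$ except the one for the last step of $v$. Then $y(v)-y(v')=GD-z$ for a fixed vector $z$. Since $G\ge d/(2\lambda)$, the inequality $|GD_i-z_i|\le1/(200\lambda)$ restricts $D_i$ to an interval of length at most $1/(50d)$. Any $j:=\lceil d/2\rceil$ coordinates of $D$ have a joint density bounded by $(d-1)!/(d-1-j)!\le d^j$. Hence the two positions fail to be separated with probability at most
\[\binom dj50^{-j}\le(2/\sqrt{50})^d\le e^{-V}.\]
There are at most $M^2$ pairs to consider.
\end{proof}

The preceding three lemmas allow us to transfer the search to the actual strings.

\begin{theorem}\label{thm:coupling}
Let $N\le V^{111}$. The $N$-stage searches in the two models can be coupled so that, with probability at least $1-e^{-A}$, both succeed and return the same word with the same position.
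\end{theorem}
\begin{proof}
A \emph{history} is the list of records of the tests made so far. It determines their positions $y^1,\dots,y^j$ and the position $y$ of the next test, if there is one. Call the history \emph{regular} if these positions are pairwise separated and at most $M^2$ acceptances have occurred.

Condition on a history in the shared model. For each letter $c$ that has not been accepted, let $B_c$ be the event that $c$ is rejected at the fixed positions $y^1,\dots,y^j$. The Poisson processes and uniform variables belonging to these letters are conditionally independent across letters, and those of $c$ have their original law conditioned on $B_c$. This follows by induction on $j$, because the history determines the next position and a test examines each letter separately.

Suppose that the history is regular. We compare the law of the next record in the two models, one letter at a time. Let $E_c$ be the event that $c$ is accepted at the fixed position $y$, and let $\P$ denote the original, unconditioned law. For a previously accepted letter, the total variation distance is $\P(E_c)\le e^{-V/8}$. For any other letter, it is at most the total variation norm of the signed measure
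\[\P(E_c,\ \omega_c(y)\in\cdot\,)-\P(E_c,\ \omega_c(y)\in\cdot\mid B_c),\]
and hence at most
\[\P(E_c\setminus B_c)+\P(E_c)\Bigl(\frac1{\P(B_c)}-1\Bigr).\]
Lemma \ref{lem:overlap} gives $1-\P(B_c)\le Me^{-V/8}\le1/2$ and $\sum_c\P(E_c\setminus B_c)\le Me^{2A-V/9000}$. Also $\sum_c\P(E_c)\le e^A$. Both records have product laws, so their total variation distance is at most
\[M^2e^{-V/8}+Me^{2A-V/9000}+2Me^{A-V/8}\le4M^2e^{-V/9000}.\]

Couple successive records optimally for as long as the histories agree. The probability that they first disagree immediately after a regular history is at most $4M^3e^{-V/9000}$. In the independent model, the expected number of acceptances is at most $Me^A$. So by Markov's inequality and Lemma \ref{lem:separated}, an irregular history occurs there with probability at most $e^A/M+M^2e^{-V}$. Finally, each stage starts from an untested word. By Lemma \ref{lem:stage} and Markov's inequality, the independent search fails with probability at most $N\exp(-e^{A/6})+Ne^{2A}/M$. These bounds have sum at most $e^{-A}$ for large $V$.
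\end{proof}

To build a long common subsequence, we must repeat the search. When $a$ is not too small, we can afford to do so on disjoint intervals.

\begin{lemma}\label{lem:large}
If $a\ge V^{-20}$, then $k\gamma_d(p)\ge\lambda(1-Ca/V^2)$.
\end{lemma}
\begin{proof}
Take $N:=\lceil V^{110}\rceil$, and put
\[m:=N(\ell+1),\qquad n:=\frac m\lambda\Bigl(1+\frac{(C_0+1)a}{V^2}\Bigr).\]
In the independent model, condition on the sums $G_c$ and the acceptance decisions, and suppose that the search returns $w$. Each $y_i(w)$ is a sum of $m$ independent terms $GD_i$, where $G\le2d/\lambda$, $\E D_i=1/d$, and $\operatorname{Var}D_i\le1/d^2$. Its mean is bounded by \eqref{eq:total}, and its variance is at most $4m/\lambda^2$. By Chebyshev's inequality, some coordinate exceeds $n$ with probability at most
\[d\cdot\frac{4V^4}{ma^2}=\frac{4V^5}{ma^4}\le\frac a{V^2}.\]
Since $e^{-A}\le a/V^2$ as well, Theorem \ref{thm:coupling} gives $\P(L(n)\ge m)\ge1-2a/V^2$. Dividing the strings into intervals of length $n$ and applying \eqref{eq:poisson}, we conclude that $k\gamma_d(p)\ge(1-2a/V^2)m/n$.
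\end{proof}

When $d$ is very large compared with $k$, the gain $a$ per letter is too small to pay for discarding the unused end of every interval. We instead continue from the exact position reached. The few strings whose immediate future has already been examined are replaced by dummy strings during the next search.

\begin{lemma}\label{lem:small}
If $a<V^{-20}$, then $k\gamma_d(p)\ge\lambda(1-Ca/V^2)$.
\end{lemma}
\begin{proof}
In this range, $\lambda\le2$ and $\log k\le V$. By Lemma \ref{lem:rates}(i), we have $|1/\nu_c-1|\le a$ for every $c$, and we may fix a letter $z$ with $\nu_z\ge1$. Set
\[N:=\lceil V^8\rceil,\qquad m:=N(\ell+1),\qquad r:=\lceil V^6\rceil,\qquad n:=m+r/2.\]
Then $V^{10}/C\le m\le2V^{10}$, $r\le Cm/V^4$, and $(m+r)a\le1$.

\emph{The construction.} We build a word in $B$ blocks of length $m+r$, keeping a pointer in each string at the position of the word built so far. String $i$ is \emph{ready} for block $b$ if $b=1$ or if its pointer advanced by at least $n$ in block $b-1$. Take an independent dummy Poisson string for each pair $(i,b)$, and form an \emph{auxiliary string} as follows. If string $i$ is ready, use its interval of length $n$ after the pointer, followed by the dummy. Otherwise, use the dummy alone.

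Run the $N$-stage search in the shared model on the $d$ auxiliary strings. Let $w_b$ be its output, or $z^m$ if it fails. Append $w_bz^r$ to our word, and advance the pointers in the actual strings accordingly. Let $R_{i,b}$ be the advance of pointer $i$, and let $\widetilde T_{i,b}$ be the position of $w_b$ in auxiliary string $i$.

The examined part of each actual string is always an initial interval. It is extended either to a point determined by what has been seen, or to the next occurrence of a letter so determined. By the strong Markov property, the unexamined parts remain independent Poisson strings. A ready string has not been examined beyond its pointer. Thus the auxiliary strings of each block are independent Poisson strings, and the search fails with some probability $f\le e^{-A}$.

The sum of the auxiliary positions of the fixed word $z^m$ has mean and variance at most $md$. So its expectation on the event of failure is at most $fmd+\sqrt{md}$. Together with \eqref{eq:total}, this gives
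\begin{equation}\label{eq:aux}
\E\sum_i\widetilde T_{i,b}\le\frac{md}\lambda\Bigl(1+\frac{C_0a}{V^2}\Bigr)+fmda+\sqrt{md}\le\frac{md}{\lambda}+\frac{Cmda}{V^2},
\end{equation}
where we used $\sqrt{md}=mda/\sqrt{mV}$.

\emph{The error from the auxiliary strings.} Put $Y_{i,b}:=R_{i,b}-r/\nu_z-\widetilde T_{i,b}$. We bound $\sum_{i,b}Y_{i,b}$ simultaneously for all possible outputs of the searches. Fix a deterministic sequence $\mathbf w=(w_1,\dots,w_B)$ of words of length $m$. Define pointers, readiness, auxiliary strings, and $Y_{i,b}(\mathbf w)$ by the rules above, with the same actual and dummy strings. For fixed $\mathbf w$, the segments traversed by the pointers in different blocks and different strings are independent.

Let $T$ be the advance of pointer $i$ while it reads $w_b$, and abbreviate $R_{i,b}$, $\widetilde T_{i,b}$, and $Y_{i,b}(\mathbf w)$ to $R$, $\widetilde T$, and $Y$. Then
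\[Y=(R-T-r/\nu_z)+(T-\widetilde T).\]
The first term is a centered sum of $r$ independent exponential variables. The variables $T$ and $\widetilde T$ have the same distribution, so $\E Y=0$. If string $i$ is ready and $T\le n$, then $\widetilde T=T$. If it is ready and $T>n$, then the interval copied into the auxiliary string lies inside segment $b$. It follows that $Y$ depends only on segments $b-1$ and $b$ of string $i$ and on the dummy for $(i,b)$.

The variable $T$ has mean at most $m+1$, while the advance in a whole block has mean at least $m+r-1$. Each is a sum of at most $2m$ independent exponential variables with rates in $[1/2,2]$. Bernstein's inequality therefore gives
\[\P(T\ne\widetilde T)\le2e^{-r^2/(Cm)}\le2e^{-V^2/C}.\]
By H\"older's inequality, $\|Y\|_4\le C\sqrt r+Cm\,\P(T\ne\widetilde T)^{1/8}\le C\sqrt r$. Also $|Y|\le R+r+\widetilde T$, so $\E e^{|Y|/m}\le C$. For $0\le t\le1/(2m)$, we obtain
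\[\E e^{tY}\le1+t^2\,\E\bigl[Y^2e^{t|Y|}\bigr]\le1+t^2\|Y\|_4^2\bigl(\E e^{2t|Y|}\bigr)^{1/2}\le e^{Ct^2r}.\]
The variables $Y_{i,b}(\mathbf w)$ with $b$ of a given parity are independent. Applying the Cauchy--Schwarz inequality to the two parities yields
\[\E\exp\Bigl(t\sum_{i,b}Y_{i,b}(\mathbf w)\Bigr)\le e^{Ct^2rdB}\qquad\text{for }0\le t\le\frac1{4m}.\]
There are at most $k^{mB}\le e^{mBV}$ sequences $\mathbf w$. We take $t:=aV^2\le1/(4m)$, sum over $\mathbf w$, and use Jensen's inequality to get
\begin{equation}\label{eq:max}
\E\max_{\mathbf w}\sum_{i,b}Y_{i,b}(\mathbf w)\le\frac{mBV}{t}+CtrdB\le\frac{CBmda}{V^2}.
\end{equation}

\emph{Repeating the construction.} Return to the words chosen by the searches. The construction treats the strings symmetrically, so all $d$ final pointers have the same expectation $H$. By \eqref{eq:aux}, \eqref{eq:max}, and the bound $r/\nu_z\le r=r/\lambda+ra$,
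\[H\le\frac{B(m+r)}{\lambda}\Bigl(1+\frac{Ca}{V^2}\Bigr).\]
After block $B$, move each pointer forward by a further $n$. This puts it beyond everything examined, so the whole construction can be repeated independently. The strong law of large numbers, applied to each pointer, shows that $\liminf_{t\to\infty}L(t)/t\ge B(m+r)/(H+n)$ almost surely. Fatou's lemma and \eqref{eq:poisson} give the same bound for $k\gamma_d(p)$. Letting $B\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Lemma \ref{lem:upper}. If $kp_c>\lambda$ for some $c$, then the lower bound follows from $\gamma_d(p)\ge p_c$. If $V$ is below the absolute threshold assumed above, then $\min(d,\log k)$ is bounded by \eqref{eq:V}, and the lower bound follows from $k\gamma_d(p)\ge1$ once $C$ is large enough. In every other case, Lemmas \ref{lem:large} and \ref{lem:small} and the identity $\lambda a=\lambda-1$ give
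\[k\gamma_d(p)-1\ge\Bigl(1-\frac C{V^2}\Bigr)(\lambda-1),\]
and we conclude by \eqref{eq:V}.
\end{proof}

Corollary \ref{cor:uniform} is obtained by comparing the two bounds in Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:regimes}]
Put $\tau:=(\log k)/d$, so that $\lambda=\varphi^{-1}(\tau)$. We have $\varphi^{-1}(\tau)-1\sim\sqrt{2\tau}$ as $\tau\to0$ and $\varphi^{-1}(\tau)\sim e^{\tau+1}$ as $\tau\to\infty$. The three asymptotic formulas now follow from Theorem \ref{thm:main}.

By continuity, $\lambda-1=\Theta(\sqrt\tau)$ for $0<\tau\le1$. This gives the upper bound in the first assertion, and it gives the lower bound whenever $k$ exceeds an absolute constant. For the finitely many remaining values of $k$, we use the lower bound in Theorem \ref{thm:LRW}.
\end{proof}

The table lists some limits in the intermediate regime $(\log k)/d\to\tau$, rounded to two decimal places.

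\begin{center}
\begin{tabular}{c|ccccc}
\toprule
$\tau$ & $0.01$ & $0.1$ & $0.5$ & $1$ & $2$\\
\midrule
$\lim k\gamma_{k,d}$ & $1.16$ & $1.62$ & $3.31$ & $6.31$ & $19.06$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
The ratio $(k\gamma_{k,d}-1)/(\lambda_{k,d}-1)$ does not tend to $1$ if one parameter is held fixed. For fixed $d$, it tends to $c_d/e<1$ by Theorem \ref{thm:KS}. For fixed $k$, a given word of length $m$ occurs in a uniform string of length $n$ with probability $\P(\operatorname{Bin}(n,1/k)\ge m)$. The union bound with this probability shows that the ratio is at most $\sqrt{1-1/k}+o(1)$ as $d\to\infty$.
\end{remark}

\section{Future directions}\label{sec:future}

Corollary \ref{cor:uniform} supports the natural guess that uniform letters are exactly the least favorable ones. Our argument does not prove this for any fixed pair $(k,d)$.

\begin{conjecture}\label{conj:uniform}
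For all $k,d\ge2$ and every distribution $p$ on $[k]$, we have $\gamma_d(p)\ge\gamma_{k,d}$.
\end{conjecture}

The obstacle is that we compare both sides with $\lambda_{k,d}/k$, and the error in this comparison does not vanish as $p$ approaches the uniform distribution. A proof would seem to require a direct comparison between nearby distributions.

One may also ask for the true order of the error in Theorem \ref{thm:main}. Our search never reuses a letter, which limits the width of its strip to $O(\log k)$. When $d$ is much larger than $\log k$, a search that reuses letters might reduce the relative error $O((\log k)^{-2})$ considerably.

\end{document}
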